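\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[breaklinks]{hyperref}

\DeclareMathOperator{\ept}{ept}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\thr}{th}
\newcommand{\thp}{\thr_{\mathrm{pzf}}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Probabilistic zero forcing from several initial vertices]{Tight bounds for probabilistic zero forcing\\ from several initial vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study probabilistic zero forcing started from a set of prescribed size.
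We show that every connected graph on $n$ vertices has a set of at most $k$ vertices whose expected propagation time is at most $n/(k+1)+O(\log (k+1))$. For $k\le n/2$, both the main term and the order of the error term are best possible. The case $k=1$ is a recent theorem of Jelassi, Portier and Sarkar.
We also sharpen their bound $O(\sqrt n)$ on the probabilistic throttling number to $\kappa\sqrt n+O(\log n)$, where the optimal constant $\kappa$ is the same as for deterministic spreading on trees. We prove that $\sqrt{11}/2\le\kappa\le\sqrt3$, which improves both of Geneson's bounds for trees.
\end{abstract}

\maketitle

%----------------------------------------------------------%
\section{Introduction}
\label{sec:intro}

In zero forcing, the vertices of a graph are colored blue or white, and a blue vertex with exactly one white neighbor turns that neighbor blue. The process arose in the study of the maximum nullity of matrices \cite{AIM} and, independently, in quantum control \cite{BG}.
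Kang and Yi \cite{KY} proposed a random version, \emph{probabilistic zero forcing}, which can be read as a model for the spread of a rumor. If $B$ is the current set of blue vertices, then in one step every $u\in B$ forces every white neighbor $v$ with probability
\[
\bP(u\to v)=\frac{|N[u]\cap B|}{\deg(u)},
\]
where $N[u]$ consists of $u$ and its neighbors. These events are independent, and all forced vertices turn blue.

For a connected graph $G$ and a nonempty set $S\subseteq V(G)$, the \emph{expected propagation time} $\ept(G,S)$ is the expected number of steps until all of $G$ is blue, when $S$ is the initial blue set. We write
\[
\ept_k(G)=\min_{1\le |S|\le k}\ept(G,S)
\qquad\text{and}\qquad
\thp(G)=\min_{k\ge1}\{k+\ept_k(G)\}.
\]
The second quantity is the \emph{probabilistic throttling number}, modelled on a parameter of Butler and Young \cite{BY}. Geneson and Hogben \cite{GH} proved that $\thp(G)=O(\sqrt n\log^2 n)$ when $G$ has $n$ vertices. Jelassi, Portier and Sarkar removed the logarithms, as conjectured by Narayanan and Sun \cite{NS}.

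\begin{theorem}[\cite{JPS}, Theorem 1.2]
\label{thm:JPS-th}
Every connected graph $G$ on $n$ vertices has $\thp(G)=O(\sqrt n)$.
\end{theorem}

We show that the best constant in this bound is given by a deterministic problem on trees. For a tree $T$, let $\rad_k(T)$ be the least $r$ such that $T$ is covered by at most $k$ balls of radius $r$, and put
\[
\thr(T)=\min_{k\ge1}\{k+\rad_k(T)\}.
\]
Since the color crosses at most one edge per step, $\thp(T)\ge\thr(T)$. Breen et al.\ \cite{Breen} showed that $\thr(T)$ is the throttling number of $T$ both for Cops and Robbers and for positive semidefinite zero forcing. Let $g(n)$ be the maximum of $\thr(T)$ over trees with at most $n$ edges. Geneson \cite{Gen} proved that
\[
1.4502\sqrt n\le g(n)\le \tfrac{\sqrt{14}}2\sqrt n+O(1)
\]
for large $n$, and obtained the upper bound $\sqrt{3n}+O(1)$ for spiders. Our first result is the following.

\begin{theorem}
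\label{thm:throttling}
The limit $\kappa=\lim_{n\to\infty}g(n)/\sqrt n$ exists and satisfies $\sqrt{11}/2\le\kappa\le\sqrt3$. Every connected graph $G$ on $n\ge2$ vertices has
\[
\thp(G)\le\kappa\sqrt n+O(\log n),
\]
and there are trees $T$ on $n$ vertices with $\thp(T)\ge(\kappa-o(1))\sqrt n$.
\end{theorem}

For trees this narrows the range of the constant from about $[1.450,1.871]$ to about $[1.658,1.732]$. We have not determined $\kappa$. We conjecture that $\kappa=\sqrt{11}/2$, and Proposition~\ref{prop:nested} gives some evidence for this.

Our main result concerns initial sets of a prescribed size. For a single initial vertex, Chan et al.\ \cite{Chan} proved that $\ept_1(G)\le\frac{e}{e-1}n$. Narayanan and Sun \cite{NS} lowered this to $n/2+O(\log n)$, and conjectured the next statement, which is tight for paths.

\begin{theorem}[\cite{JPS}, Theorem 1.4]
\label{thm:JPS-ept}
Every connected graph $G$ on $n$ vertices has $\ept_1(G)\le n/2+O(1)$.
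\end{theorem}

We extend this theorem to every $k$, with an error term of the right order.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] For every connected graph $G$ on $n$ vertices and every integer $k\ge1$,
\[
\ept_k(G)\le\frac{n}{k+1}+C\log(k+1).
\]
\item[(ii)] For all integers $n$ and $k$ with $1\le k\le n/2$, there is a tree $T$ on $n$ vertices with
\[
\ept_k(T)\ge\frac{n}{k+1}+\frac{\log k}{64}-C.
\]
\end{enumerate}
\end{theorem}

In particular, the maximum of $\ept_k(G)$ is $n/(k+1)+O(1)$ for each fixed $k$. The bound $\ept_k(G)=O(n/k)$ is stated without proof in a remark in \cite{JPS}. Theorem~\ref{thm:main} confirms it for $k=O(n/\log n)$, and shows that it fails when $k\le n/2$ and $k=\omega(n/\log n)$.

Both of our upper bounds come from a comparison of probabilistic zero forcing on an arbitrary graph with deterministic spreading on a tree that is no larger.

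\begin{theorem}
\label{thm:comparison}
For every connected graph $G$ on $n\ge2$ vertices there are an integer $1\le z\le n$ and a tree $T$ with at most $n+1-z/10$ edges such that, for every $k\ge1$,
\[
\ept_k(G)\le\rad_k(T)+O(\log(z+k)).
\]
\end{theorem}

Section~\ref{sec:outline} sketches the arguments and Section~\ref{sec:prelim} collects the tools. We prove Theorem~\ref{thm:comparison} in Section~\ref{sec:comparison}, Theorem~\ref{thm:throttling} in Section~\ref{sec:throttling} and Theorem~\ref{thm:main} in Section~\ref{sec:ept}. The proofs do not use Theorems~\ref{thm:JPS-th} and~\ref{thm:JPS-ept}.

%----------------------------------------------------------%
\section{Proofs outline}
\label{sec:outline}

As in the radius bound of Narayanan and Sun \cite{NS}, we follow the color along a path, and wait at each vertex until all its neighbors are blue. The time needed is essentially at most the size of the closed neighborhood of the path. Closed neighborhoods of connected sets play a similar role in the proof of Theorem~\ref{thm:JPS-th} in \cite{JPS}. We need two refinements: a neighbor that is not on the path costs only $4/5$ of a step, and any one vertex can be passed in time $O(\log\Delta)$, where $\Delta$ is the maximum degree.

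To prove Theorem~\ref{thm:comparison}, we choose shortest paths whose closed neighborhoods are disjoint and which come close to every vertex. We stretch each path to the time needed to traverse it, and join the stretched paths into a tree $T$. The difficulty is that moving from one path to another costs $O(\log\Delta)$ steps, and the color may have to do so many times. We build this cost into $T$. For a path with few vertices it is paid for by the factor $4/5$. For a path with many vertices it is paid for by shrinking the far end of the path, and the paths are chosen so that this does little harm.

The parameter $z$ counts the paths and the vertices outside them. It bounds $\Delta$, and together with $k$ it bounds the number of events in our union bound. So the random delays total $O(\log(z+k))$. On the other hand, $T$ is smaller than $G$ by about $z/10$, which saves about $z/(10(k+1))$ steps. The net loss is $O(\log(k+1))$ whatever the value of $z$, and this gives Theorem~\ref{thm:main}(i).

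For Theorem~\ref{thm:throttling} it remains to study trees. Geneson's upper bound \cite{Gen} chooses the better of two radii, whereas we average over all radii between $a$ and $2a$. The lower bound comes from a tree of residue classes modulo powers of two.

%----------------------------------------------------------%
\section{Preliminaries}
\label{sec:prelim}

Logarithms are natural and implied constants are absolute. For a vertex set $U$, we write $N[U]$ for the set of vertices at distance at most $1$ from $U$. We identify a path with its vertex set.

Let $T$ be a tree and $r\ge0$ an integer. We denote by $\gamma_r(T)$ the least number of balls of radius $r$ that cover $T$, so that $\thr(T)=\min_{r\ge0}\{r+\gamma_r(T)\}$. An \emph{$r$-packing} is a set of vertices whose pairwise distances exceed $2r$.

\begin{theorem}[Meir and Moon \cite{MM}]
\label{thm:MM}
Let $T$ be a tree on $N$ vertices. Then $\gamma_r(T)$ is the largest size of an $r$-packing of $T$. Moreover, $\gamma_r(T)\le N/(r+1)$ whenever $N\ge r+1$.
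\end{theorem}

Taking $r=\lfloor N/(k+1)\rfloor$ gives $\gamma_r(T)<k+1$, and hence
\begin{equation}
\label{eq:MM}
\rad_k(T)\le \frac{N}{k+1}.
\end{equation}

From now on $\lambda=1/100$. The next lemma bounds the time that one vertex needs to color its neighborhood. Part (i) is a form of \cite[Lemma 3.4]{NS}, and part (ii) is an exponential version of a drift estimate used in \cite{JPS}. Both parts are proved in Appendix~\ref{app:local}.

\begin{lemma}
\label{lem:local}
Start from any coloring in which a vertex $u$ is blue and has $m\ge1$ white neighbors, and let $\tau$ be the number of steps until $N[u]$ is blue.
\begin{enumerate}
\item[(i)] We have $\bE[e^{\lambda\tau}]\le200m^2$.
\item[(ii)] If $u$ has a blue neighbor, then $\bE[e^{\lambda\tau}]\le e^{\lambda(1+4m)/5}$.
\end{enumerate}
\end{lemma}

For a graph $G$ of maximum degree $\Delta\ge1$ we put
\[
J=\lceil100\log(200\Delta^2)\rceil,
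\]
so that the bound in (i) is at most $e^{\lambda J}$.

\begin{definition}
A \emph{route} is a walk in $G$ whose sequence of vertices is divided into consecutive \emph{blocks}, each of which is a path. The \emph{price} of a block $U$ is
\[
\min\Big\{J|U|,\ \frac{|U|+4|N[U]|}{5}\Big\}.
\]
The price of a route is $J$ plus the sum of the prices of its blocks.
\end{definition}

\begin{lemma}
\label{lem:routes}
Suppose that $M$ routes, each of price at most $R$, start in $S$ and together visit every vertex of $G$. Then $\ept(G,S)\le R+100\log M$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_s$ be one of the routes, and let $\sigma_i$ be the first time at which $N[\{u_1,\dots,u_i\}]$ is blue. By Lemma~\ref{lem:local}(i), $\bE[e^{\lambda\sigma_1}]\le e^{\lambda J}$. For $i\ge2$ put $m_i=|N[u_i]\setminus N[\{u_1,\dots,u_{i-1}\}]|$. At time $\sigma_{i-1}$ the vertex $u_i$ is blue, has the blue neighbor $u_{i-1}$, and has at most $m_i$ white neighbors. So Lemma~\ref{lem:local} and the strong Markov property give
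\[
\bE\big[e^{\lambda(\sigma_i-\sigma_{i-1})}\bigm|\text{the first $\sigma_{i-1}$ steps}\big]\le\exp\Big(\lambda\min\Big\{J,\frac{1+4m_i}5\Big\}\Big).
\]
The numbers $m_i$ count disjoint sets, so their sum over a block $U$ is at most $|N[U]|$. Multiplying the estimates yields $\bE[e^{\lambda\sigma_s}]\le e^{\lambda R}$.

The propagation time $\Gamma$ is at most the largest of the $M$ times $\sigma_s$. By Jensen's inequality, $e^{\lambda\bE[\Gamma]}\le\bE[e^{\lambda\Gamma}]\le Me^{\lambda R}$.
\end{proof}

For the lower bounds, a \emph{fork} is a vertex of degree at most $6$, its \emph{center}, together with two of its neighbors of degree $1$, its \emph{leaves}.

\begin{lemma}
\label{lem:forks}
Let $R\ge0$ be an integer. Suppose that $G$ has $M\ge1$ forks whose leaves lie outside $S$ and whose centers are distinct and at distance at least $R$ from $S$. Then
\[
\ept(G,S)\ge R+\frac{\log M}{8}-\frac12 .
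\]
\end{lemma}

\begin{proof}
Generate the process from independent uniform variables $\xi_{t,u,v}\in[0,1]$, where a blue vertex $u$ forces a white neighbor $v$ at step $t$ if $\xi_{t,u,v}\le\bP(u\to v)$. The leaves of our forks remain white during the first $R$ steps. While both leaves of a fork are white, its center forces with probability at most $5/6$.

Let $s=\lfloor(\log M)/4\rfloor$. Call a fork \emph{slow} if the $2s$ variables from its center to its leaves at steps $R+1,\dots,R+s$ all exceed $5/6$. The leaves of a slow fork are still white after $R+s$ steps. The forks are slow independently, each with probability $36^{-s}\ge1/M$. So some fork is slow with probability at least $1/2$, and $\ept(G,S)\ge R+s/2$.
\end{proof}

%----------------------------------------------------------%
\section{Comparison with a tree}
\label{sec:comparison}

Throughout this section $G$ is a connected graph on $n\ge2$ vertices, with a fixed rooted breadth-first search tree. The \emph{depth} of a vertex is its distance from the root. A path is \emph{vertical} if it runs in the search tree from a vertex, its \emph{bottom}, to an ancestor of that vertex, its \emph{top}; a single vertex is allowed. Adjacent vertices of $G$ differ in depth by at most $1$. Hence a vertical path is induced, and the neighbors that any vertex has on it lie among three consecutive vertices.

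We choose vertical paths $P_1,\dots,P_q$ by examining the vertices of $G$ in order of non-increasing depth. Let $P_1$ run from the first vertex to the root. For each later vertex $v$, let $Q_v$ be the longest vertical path with bottom $v$ that has distance at least $3$ in $G$ from all paths chosen so far. If $v$ is within distance $2$ of these paths, then $Q_v$ is empty. We choose $Q_v$ as the next path if $|N[Q_v]|\ge220J$, and otherwise do nothing.

By construction the sets $N[P_j]$ are pairwise disjoint. If $Q_v$ is nonempty, then its top is not the root, so by maximality it is at distance exactly $3$ from an earlier path. Thus for each $j\ge2$ we can fix a vertex $a_j$ on an earlier path at distance $3$ from the top of $P_j$. We call $a_j$ the \emph{anchor} of $P_j$. The \emph{skeleton} $K$ is the tree formed by $P_1,\dots,P_q$ together with a new edge, called a \emph{link}, from the top of $P_j$ to $a_j$ for each $j\ge2$. It has at most $q+1$ leaves. Put
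\[
p=|V(K)|\qquad\text{and}\qquad z=n-p+q.
\]
Then $1\le z\le n$. Every vertex of $G$ has at most three neighbors in $V(K)$, so $\Delta\le n-p+3$ and
\begin{equation}
\label{eq:J}
J=O(\log(z+1)).
\end{equation}

Call $P_j$ \emph{long} if $|P_j|\ge10J+4$, and \emph{short} otherwise. The \emph{tail} of a long path is the set of its $10J$ deepest vertices. Short paths have no tail.

\begin{lemma}
\label{lem:tail}
If $a_j$ lies in a tail, then $P_j$ is short.
\end{lemma}

\begin{proof}
Let $a_j\in P_i$, and let $h$ be the depth of the top of $P_j$. Then $a_j$ has depth at most $h+3$. The bottom of $P_i$ was examined before the bottom of $P_j$, so it has depth at least $h+|P_j|-1$. Hence at least $|P_j|-4$ vertices of $P_i$ are deeper than $a_j$. If $a_j$ lies in the tail of $P_i$, this number is less than $10J$.
\end{proof}

We now define weights on $V(K)$. For each $j$, assign every vertex of $N[P_j]\setminus P_j$ to one of its neighbors on $P_j$. List the assigned vertices according to the position of that neighbor along $P_j$, and discard the entries in positions $1,6,11,\dots$ of the list. For $x\in P_j$, let $w(x)$ be the number of undiscarded vertices assigned to $x$, plus $1$ if $x$ is not in a tail. We write $w(U)=\sum_{x\in U}w(x)$.

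The tree $T$ is built as follows. For each $x\in V(K)$ take a path $I(x)$ with $w(x)$ edges. For each $j$, concatenate the paths $I(x)$, $x\in P_j$, in their order along $P_j$, to form a path $L_j$ with $w(P_j)$ edges. For each $j\ge2$, join the top end of $L_j$ to a vertex of $I(a_j)$ by a new path, called a \emph{connector}. The connector has $9J$ edges if $P_j$ is long, and $19J$ edges if $P_j$ is short.

\begin{lemma}
\label{lem:size}
The tree $T$ has at most $n+1-z/10$ edges.
\end{lemma}

\begin{proof}
Let $D_j=|N[P_j]\setminus P_j|$, so that $\sum_jD_j\le n-p$. We have $w(P_j)\le|P_j|+\frac45D_j$ for all $j$, and $w(P_j)\le|P_j|+\frac45D_j-10J$ if $P_j$ is long. If $j\ge2$ and $P_j$ is short, then $D_j\ge220J-(10J+3)\ge200J$, so $19J\le D_j/10-1$. In both cases, for $j\ge2$, the path $L_j$ and its connector together have at most $|P_j|+\frac9{10}D_j-1$ edges. Therefore
\[
|E(T)|\le p+\frac9{10}(n-p)-(q-1)\le n+1-\frac z{10}.\qedhere
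\]
\end{proof}

\begin{lemma}
\label{lem:price}
Let $x,y\in V(K)$, $x'\in I(x)$ and $y'\in I(y)$. There is a route from $x$ to $y$ that visits every vertex of the $x$--$y$ path in $K$ and has price at most $\dist_T(x',y')+28J$.
\end{lemma}

\begin{proof}
Suppose that the $x$--$y$ path in $K$ uses $t$ links, of which $t'$ join a short path to its anchor. The links cut it into $t+1$ \emph{segments}, each a subpath of some $P_j$. Replace each link by a path of length $3$ in $G$. The two inner vertices of this path form a block of price at most $2J$.

Consider a segment on $P_j$. Let $U$ be obtained from it by deleting its end vertices, and let $U^\circ$ be obtained from $U$ by deleting two more vertices at each end. Either set may be empty. Let $d$ be the number of vertices assigned to $U$. They are consecutive in the list, so at least $\frac45d-1$ of them are undiscarded. Every vertex of $N[U^\circ]$ lies in $U$ or is assigned to a vertex of $U$. Hence
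\[
\frac{|U^\circ|+4|N[U^\circ]|}5\le|U|+\frac45d\le w(U)+1+b,
\]
where $b\le10J$ is the number of tail vertices in $U$. We use $U^\circ$ as one block if it is nonempty, and each of the at most six other vertices of the segment as a block of its own. The segment then contributes at most $w(U)+7J+b$ to the price.

If $b>0$, then the deeper end of the segment lies in a tail, and in particular is not the top of $P_j$. So this end is $x$, or $y$, or the anchor of a link that we use. By Lemma~\ref{lem:tail}, such a link belongs to a short path. Thus at most $t'+2$ segments have $b>0$, and the price of the route is at most
\[
J+2Jt+\sum_Uw(U)+7J(t+1)+10J(t'+2)=28J+\Big(\sum_Uw(U)+9Jt+10Jt'\Big).
\]
The $x'$--$y'$ path in $T$ contains the $t$ connectors corresponding to our links. It also contains $I(u)$ for every $u$ in one of the sets $U$. So the bracket is at most $\dist_T(x',y')$.
\end{proof}

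\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We use the tree $T$ and the integer $z$ defined above. The size of $T$ is bounded in Lemma~\ref{lem:size}. Given $k$, cover $T$ by at most $k$ balls of radius $\rad_k(T)$. Move every center that is inside a connector to an end of that connector; this increases the radius by at most $19J$. For each center choose a vertex $x\in V(K)$ such that $I(x)$ contains it, and let $S$ be the set of chosen vertices.

By Lemma~\ref{lem:price}, every $y\in V(K)$ is the end of a route $W_y$ that starts in $S$, follows a path in $K$, and has price at most $\rad_k(T)+47J$. Among the routes $W_y$ starting at a given vertex of $S$, keep those whose paths in $K$ are maximal under inclusion. There are at most $q+1$ of them, because $K$ has at most $q+1$ leaves. So we keep at most $k(q+1)$ routes, and they visit all of $V(K)$.

Now let $v\notin V(K)$. Either $v$ is within distance $2$ of some $y\in V(K)$, or the top of $Q_v$ is at distance $3$ from some $y\in V(K)$ and $|N[Q_v]|<220J$. In both cases $W_y$ extends to a route ending at $v$, at an extra price of at most $2J+220J$.

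Altogether, at most $k(q+1)+n-p\le(k+1)(z+1)$ routes of price at most $\rad_k(T)+269J$ visit every vertex of $G$. The theorem follows from Lemma~\ref{lem:routes} and \eqref{eq:J}.
\end{proof}

%----------------------------------------------------------%
\section{Bounds for the throttling number}
\label{sec:throttling}

We prove three lemmas about trees, using Theorem~\ref{thm:MM} freely to pass between coverings and packings.

\begin{lemma}
\label{lem:upper}
For every tree $T$ with $n\ge1$ edges and every integer $a\ge1$,
\[
\sum_{r=a+1}^{2a}\gamma_r(T)\le\frac n2+a.
\]
Consequently $\thr(T)\le\sqrt{3n}+3$.
\end{lemma}

\begin{proof}
In a rooted tree, we count a vertex among its own ancestors and descendants. The \emph{height} of a vertex is its largest distance to a descendant.

Suppose first that $T$ has a root of height exactly $2a$. Let $n_j$ be the number of vertices of height $j$. Every vertex of height $j+1$ has a child of height $j$, so $n_0\ge n_1\ge\dots\ge n_{2a}$. Fix $r$ with $a<r\le2a$, and put $j=2r-2a$. For a vertex $y$, let $y^*$ be its nearest ancestor of height at least $j$, so that $\dist(y,y^*)\le j$. If $y_1^*$ is an ancestor of $y_2^*$, then $\dist(y_1,y_2)\le j+2a=2r$. Hence, as $y$ ranges over an $r$-packing, the subtrees below the vertices $y^*$ are disjoint. Each of them contains a vertex of height exactly $j$, so $\gamma_r(T)\le n_j$. It follows that
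\[
\sum_{r=a+1}^{2a}\gamma_r(T)\le n_2+n_4+\dots+n_{2a}\le\frac{n_1+n_2+\dots+n_{2a}}2\le\frac n2.
\]

In general, root $T$ anywhere. As long as the current tree has a vertex of height $2a$, record the subtree below it and delete its other descendants. The tree that remains has a root of height less than $2a$. We raise this height to $2a$ by adding a path with at most $2a$ edges above the root. We now have rooted trees of height $2a$ that cover $V(T)$ and have at most $n+2a$ edges in total. An $r$-packing of $T$ meets each of them in an $r$-packing, so the inequality follows from the first case.

Averaging over $a<r\le2a$ gives $\thr(T)\le\frac{3a+1}2+\frac n{2a}+1$. We take $a=\lceil\sqrt{n/3}\,\rceil$.
\end{proof}

For the lower bound, suppose that a tree $T$ has vertices $x_1,\dots,x_m$ with
\begin{equation}
\label{eq:nested}
\dist(x_i,x_j)\ge2i\qquad\text{for all }1\le i<j\le m.
\end{equation}
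Then $\{x_i:i>r\}$ is an $r$-packing for every $r$, and so $\thr(T)\ge m$.

\begin{lemma}
\label{lem:lower}
For infinitely many $m$ there is a tree with at most $\frac4{11}m^2+O(m)$ edges that has vertices satisfying \eqref{eq:nested}.
\end{lemma}

\begin{proof}
Let $M\ge2$ be a power of two and let $m=\lfloor11M/6\rfloor$. For $1\le h\le m$, let $\mu(h)$ be the least power of two that is at least $2h$. Our tree has a root at depth $0$. Its vertices at depth $h$ are the residue classes modulo $\mu(h)$ that meet $\{h,\dots,m\}$. For $h\ge2$, the parent of such a class is the class modulo $\mu(h-1)$ containing it.

Let $x_i$ be the class of $i$ at depth $i$. Suppose that $i<j$ and that the deepest common ancestor of $x_i$ and $x_j$ has depth $h$. Either $h=0$ or $\mu(h)$ divides $j-i$, and in both cases $2h\le j-i$. Hence $\dist(x_i,x_j)=i+j-2h\ge2i$.

There are at most $\min\{\mu(h),m-h+1\}$ vertices at depth $h$. So the number of edges is at most
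\[
\sum_{h=1}^{M/2}\mu(h)+\sum_{h=M/2+1}^m(m-h+1)=\frac{M^2}3+\frac12\Big(\frac{4M}3\Big)^2+O(M)=\frac4{11}m^2+O(m).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:limit}
The limit $\kappa=\lim_{n\to\infty}g(n)/\sqrt n$ exists, and $g(n)\le\kappa\sqrt n+2$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $T$ be a tree with at most $n$ edges and $\thr(T)=g(n)$. Fix a vertex $o$ of $T$ and an integer $s\ge1$. Subdivide every edge of $T$ into $s$ edges, and glue $s$ copies of the result at $o$. This gives a tree $T'$ with at most $s^2n$ edges.

Given an integer $\rho\ge0$, let $r=\lceil\rho/s\rceil$. The tree $T$ has an $r$-packing of size at least $g(n)-r$, and at most one of its vertices is within distance $r$ of $o$. The copies of its other vertices form a $\rho$-packing of $T'$. Hence
\[
\rho+\gamma_\rho(T')\ge s(r-1)+s(g(n)-r-1)=s(g(n)-2).
\]
Thus $g(s^2n)\ge s(g(n)-2)$ for all $s$. As $g$ is non-decreasing, we obtain
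\[
\liminf_{N\to\infty}\frac{g(N)}{\sqrt N}\ge\frac{g(n)-2}{\sqrt n}
\]
for every $n$. The left side is finite by Lemma~\ref{lem:upper}, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:throttling}]
The limit exists by Lemma~\ref{lem:limit}, and Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\sqrt{11}/2\le\kappa\le\sqrt3$.

Let $G$ be connected with $n\ge2$ vertices. The tree $T$ given by Theorem~\ref{thm:comparison} has at most $n$ edges. Choosing $k\le n+1$ with $k+\rad_k(T)=\thr(T)$, we obtain
\[
\thp(G)\le k+\ept_k(G)\le g(n)+O(\log n)\le\kappa\sqrt n+O(\log n).
\]
Adding a leaf to a tree preserves its packings, so it does not decrease $\thr$. Hence some tree $T$ with exactly $n$ vertices has $\thp(T)\ge\thr(T)=g(n-1)=(\kappa+o(1))\sqrt n$.
\end{proof}

The construction in Lemma~\ref{lem:lower} is asymptotically optimal among those that use a single sequence of vertices for all radii. The proof is in Appendix~\ref{app:nested}.

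\begin{proposition}
\label{prop:nested}
A tree that has vertices satisfying \eqref{eq:nested} has at least $44\lfloor m/11\rfloor^2$ edges.
\end{proposition}

This does not determine $\kappa$, because the largest packings for different radii need not be nested.

%----------------------------------------------------------%
\section{Bounds on the expected propagation time}
\label{sec:ept}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We may assume that $n\ge2$. Take $T$ and $z$ from Theorem~\ref{thm:comparison}, and put $u=z/(k+1)$. The tree $T$ has at most $n+2-z/10$ vertices, and $z+k\le(k+1)(1+u)$. By \eqref{eq:MM}, there is an absolute constant $C_0$ such that
\[
\ept_k(G)\le\frac{n+2}{k+1}+C_0\log(k+1)+\Big(C_0\log(1+u)-\frac u{10}\Big).
\]
The last bracket is bounded above by an absolute constant for $u\ge0$.
\end{proof}

The main example for the lower bound is a spider with $k+1$ legs, each ending in a fork. If few initial vertices are near the hub, then the hub is slow to reach a leg with no initial vertex. If many are near the hub, then many legs are colored over almost their whole length, and one of their forks causes a delay.

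\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\ell=\lfloor(n-1)/(k+1)\rfloor$, so that $\ell\ge n/(k+1)-1$. If $\ell\ge1$, take a spider on $n$ vertices with $k+1$ legs of length at least $\ell$. Any set of at most $k$ vertices misses a leg, so this tree has $\ept_k\ge\ell$; for $\ell=0$ any tree will do. By adjusting $C$, we may therefore assume that $k$ is larger than any given constant.

Suppose first that $n/(k+1)\le(\log k)/16$. Take a path on $n-4\lfloor n/5\rfloor$ vertices, and attach four leaves to each of $\lfloor n/5\rfloor$ of its vertices. If $|S|\le k\le n/2$, then at most $n/6$ of these vertices have three or more of their four leaves in $S$. So at least $n/30-1$ of them are centers of forks with both leaves outside $S$. Lemma~\ref{lem:forks} with $R=0$ shows that the expected propagation time is at least
\[
\frac{\log n}8-O(1)\ge\frac n{k+1}+\frac{\log k}{16}-O(1).
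\]

Now suppose that $n/(k+1)>(\log k)/16$. Put $r=\ell-2$ and $D=\lfloor(\log k)/32\rfloor$. Since $k$ is large, $r\ge D+1$. Let $T$ be a tree on $n$ vertices consisting of a hub $o$ and $k+1$ legs, where each leg is a path on at least $r$ vertices, with one end adjacent to $o$ and two leaves attached to the other end. Let $S$ be a nonempty set of at most $k$ vertices. Call a vertex of $S$ \emph{near} if it is within distance $D+1$ of $o$, and \emph{far} otherwise. Let $m$ be the number of near vertices.

If $m\ge\sqrt k$, then at least $(k+1)-(k-m)\ge\sqrt k$ legs contain no far vertex. Each of them ends in a fork whose leaves lie outside $S$ and whose center is at distance at least $r-D-1$ from $S$. By Lemma~\ref{lem:forks},
\[
\ept(T,S)\ge r-D-1+\frac{\log k}{16}-\frac12\ge r+\frac{\log k}{32}-\frac32.
\]

If $m<\sqrt k$, let $b_t$ be the number of blue vertices in $N[o]$ after $t$ steps, and let $h_t$ be the number of vertices forced by $o$ during these steps. The color needs more than $D$ steps to travel from a far vertex to $N[o]$, so $b_t\le1+m+h_t$ for $t\le D$. At step $t+1$ the hub forces each white neighbor with conditional probability at most $b_t/(k+1)$, so $\bE[h_{t+1}]\le\bE[h_t]+\bE[b_t]$. By induction,
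\[
\bE[b_t]\le1+m+\bE[h_t]\le2^t(m+1)\qquad\text{for }t\le D.
\]
Choose a leg that is disjoint from $S$, and let $v$ be its vertex adjacent to $o$. Only $o$ can force $v$, so the probability that $v$ is blue after $D$ steps is at most
\[
\sum_{t<D}\frac{\bE[b_t]}{k+1}\le\frac{2^D(\sqrt k+1)}{k+1}\le\frac12.
\]
Once $v$ is blue, at least $r$ more steps are needed to reach the leaves of its leg. Hence $\ept(T,S)\ge r+D/2$.

In both cases $\ept(T,S)\ge n/(k+1)+(\log k)/64-O(1)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:local}}
\label{app:local}

\begin{proof}[Proof of \textup{(i)}]
Let $j_t$ be the number of the $m$ initially white neighbors of $u$ that are blue after $t$ steps, and put $Y_t=(m-j_t)/(j_t+1)$. Condition on the first $t$ steps, and suppose that $j_t=j<m$. The vertex $u$ forces each white neighbor with probability
\[
\frac{1+j+(\deg(u)-m)}{m+(\deg(u)-m)}\ge\frac{j+1}m=:\theta.
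\]
So $j_{t+1}-j_t$ stochastically dominates a binomial variable $X$ with parameters $m-j$ and $\theta$.

If $\theta\ge1/2$, then the conditional expectation of $Y_{t+1}$ is at most $Y_t/2$. If $\theta<1/2$, then $\nu=\bE[X]\ge(j+1)/2\ge1/2$. Since $\bE[X^2]\le\nu^2+\nu$, the Paley--Zygmund inequality gives
\[
\bP\Big(X\ge\frac{j+1}4\Big)\ge\bP\Big(X\ge\frac\nu2\Big)\ge\frac{\nu^2}{4(\nu^2+\nu)}\ge\frac1{12}.
\]
Thus $Y_{t+1}\le\frac45Y_t$ with probability at least $1/12$, and $Y_{t+1}\le Y_t$ always. In both cases the conditional expectation of $Y_{t+1}$ is at most $\frac{59}{60}Y_t$.

We have $Y_0=m$, and $Y_t\ge1/m$ as long as $t<\tau$. By Markov's inequality, $\bP(\tau>t)\le m^2e^{-t/60}$. Therefore
\[
\bE[e^{\lambda\tau}]\le\sum_{t\ge0}e^{\lambda(t+1)}\bP(\tau>t)\le\frac{m^2e^{1/100}}{1-e^{-1/150}}\le200m^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $m_t$ be the number of white neighbors of $u$ after $t$ steps. Put $f(0)=0$ and $f(i)=(1+4i)/5$ for $i\ge1$. We claim that $\exp(\lambda(t+f(m_t)))$, stopped at $\tau$, is a supermartingale.

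Condition on the first $t$ steps. If $m_t=1$, then $m_{t+1}=0$, and $f$ decreases by $1$. Suppose that $m_t=i\ge2$, and let $b\ge1$ be the number of blue neighbors of $u$. Each white neighbor is forced by $u$ with probability $(b+1)/(b+i)\ge2/(i+1)$. So the number $X$ of vertices forced by $u$ is binomial with mean at least $4/3$. The function $f$ decreases by at least $4X/5$, and
\[
\bE[e^{-4\lambda X/5}]\le\exp\Big(-\frac43\big(1-e^{-4\lambda/5}\big)\Big)\le e^{-\lambda}
\]
for $\lambda=1/100$. This proves the claim, and Fatou's lemma gives $\bE[e^{\lambda\tau}]\le e^{\lambda f(m)}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:nested}}
\label{app:nested}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
We use the standard parity description of $T$-joins in a tree. For a set $B\subseteq\{1,\dots,m\}$ of even size, let $F(B)$ be the set of edges that have an odd number of the vertices $x_i$, $i\in B$, on each side. The vertices of odd degree in the forest $F(B)$ are exactly these $x_i$. So $F(B)$ is a union of edge-disjoint paths that pair them up. For $i<j$ and any real number $y$, condition \eqref{eq:nested} gives
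\[
\dist(x_i,x_j)\ge2i\ge(2\min\{i,y\}-y)+(2\min\{j,y\}-y).
\]
Hence $|F(B)|\ge\sum_{i\in B}(2\min\{i,y\}-y)$.

Let $u=\lfloor m/11\rfloor$, $B_1=\{3u+1,\dots,7u\}$ and $B_2=\{7u+1,\dots,11u\}$. Taking $y=5u$, $9u$ and $7u$ respectively, we obtain
\[
|F(B_1)|\ge16u^2,\qquad|F(B_2)|\ge32u^2,\qquad|F(B_1\cup B_2)|\ge40u^2.
\]
The third set is the symmetric difference of the first two, so no edge lies in all three. The tree therefore has at least $(16+32+40)u^2/2=44u^2$ edges.
\end{proof}

\end{document}
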